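\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cb}{\mathcal{B}}
\newcommand{\slzh}{\widehat{\mathfrak{sl}}_2}
\newcommand{\real}{\mathrm{re}}
\newcommand{\ima}{\mathrm{im}}

\begin{document}

\title[Commutation relations for the $\lowercase{q}$-Onsager algebra]{A short proof of the commutation relations for the $\lowercase{q}$-Onsager algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{17B37; 81R50}
\keywords{$q$-Onsager algebra, root vectors, braid group, symmetric polynomials}

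\begin{abstract}
We give a short and self-contained proof of the theorem of P.~Baseilhac and S.~Kolb that the root vectors of the $q$-Onsager algebra satisfy $q$-analogs of Onsager's relations. Products of real root vectors are encoded by Laurent polynomials. The relations then follow from two ways of bracketing a product of three linear factors, together with one induction. The same identity yields the braid group automorphisms, and the PBW basis is obtained as a consequence.
\end{abstract}

\maketitle

\section{Introduction}
In his solution of the Ising model \cite{Ons}, L.~Onsager introduced a Lie algebra with basis $\{A_n,G_m\,|\,n\in\Z,\ m\in\N\}$ and brackets
\begin{align}\label{eq:Ons}
 [A_n,A_m]=4G_{n-m},\quad [G_n,G_m]=0,\quad [G_m,A_n]=2A_{n+m}-2A_{n-m}.
\end{align}
Here $\N=\{1,2,\dots\}$, $G_0=0$ and $G_{-m}=-G_m$. All of these brackets follow from two relations between $A_0$ and $A_1$ which are due to L.~Dolan and M.~Grady \cite{DG}, see \cite{Dav,Roan}. Deforming the two relations gives the $q$-Onsager algebra $\cb_c$ \cite{Ter01,Bas}, a coideal subalgebra of $U_q(\slzh)$ \cite{Kolb}.

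P.~Baseilhac and S.~Kolb \cite{BK} found the corresponding deformation of \eqref{eq:Ons}. Adapting I.~Damiani's work on $U_q(\slzh)$ \cite{Dam}, they used an automorphism $T_0$ of $\cb_c$ to define real root vectors $B_{r\delta+\alpha_1}$ for $r\in\Z$ and imaginary root vectors $B_{m\delta}$ for $m\in\N$. They proved two theorems about these elements.

\medskip
\noindent{\bf Theorem I.} \textit{However the root vectors are totally ordered, the ordered monomials in them are a basis of $\cb_c$.}
\medskip

The term \emph{PBW basis} will refer to the ordering
\begin{align}\label{eq:order}
 (r+1)\delta+\alpha_1<r\delta+\alpha_1<m\delta<(m+1)\delta\qquad (r\in\Z,\ m\in\N).
\end{align}
Write $[X,Y]_p=XY-pYX$ and $[n]_q=(q^n-q^{-n})/(q-q^{-1})$. The second theorem is the main result of \cite{BK}.

\medskip
\noindent{\bf Theorem II.} \textit{Let $m,n\in\N$ and $r\in\Z$. Then
\begin{align}
 &[B_{m\delta},B_{n\delta}]=0,\label{eq:II1}\\
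 &[B_{r\delta+\alpha_1},B_{(r+m)\delta+\alpha_1}]_{q^{-2}}=-B_{m\delta}+C^{\real}_{r,m},\label{eq:II2}\\
 &[B_{m\delta},B_{r\delta+\alpha_1}]=c[2]_q\big(q^{-2(m-1)}B_{(r-m)\delta+\alpha_1}-q^{2(m-1)}B_{(r+m)\delta+\alpha_1}\big)+C^{\ima}_{r,m},\label{eq:II3}
\end{align}
and the coefficients of $C^{\real}_{r,m}$ and $C^{\ima}_{r,m}$ in the PBW basis belong to the set $(q-1)\big(\Z[q,q^{-1}]+\Z[q,q^{-1}]c\big)$.}
\medskip

The proof of Theorem II in \cite[Section 5, Appendix A]{BK} is a long calculation with three auxiliary families of elements $C_n$, $F_n$, $R_n$. It ends with an induction over pairs of integers, which depends on the theorem that $\cb_c$ has trivial center \cite[Theorem 8.3]{Kolb}. The existence of $T_0$ was verified by computer in \cite{BK} and by hand by P.~Terwilliger \cite{Ter18}. M.~Lu and W.~Wang \cite[Section 2]{LW} rewrote Theorem II in terms of generating functions and obtained a Drinfeld type presentation, but they take the relations of \cite{BK} as their starting point. The recent paper \cite{BG} also quotes them from \cite{BK}. H.~Zhu \cite{Zhu} extended Theorem I to any field and any $q$ which is not a root of unity.

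In the present paper we prove Theorem II, including the explicit formulas for $C^{\real}_{r,m}$ and $C^{\ima}_{r,m}$, directly from the defining relations of $\cb_c$. The key observation is that each $B_{m\delta}$ is encoded by a fixed linear factor $\zeta(x,y)$ times a \emph{symmetric} polynomial. The product $\zeta(x,y)\zeta(x,z)\zeta(y,z)$ can therefore be read either as an imaginary root vector times a real one, or as a real root vector times an imaginary one. Equating the two readings gives the commutators \eqref{eq:II3}, provided that the $B_{m\delta}$ are invariant under the shift of the real root vectors. This invariance follows inductively from the equation
\[
 [B_{n\delta},B_\delta]=[n]_{q^2}\,[B_\delta,B_{n\delta}],
\]
and it makes \eqref{eq:II1} immediate. The auxiliary families and the theorem on the center are not needed, and we use no result of \cite{BK}, \cite{Dam} or \cite{Ter18}.

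Several ingredients are borrowed. Induction on the invariance of the imaginary root vectors goes back to \cite{Dam,BK}. The recursion \eqref{eq:recursion} appears in \cite[Lemma 5.7]{BK}, and its reformulation \eqref{eq:exch1} by means of the series $\Theta$ and $\phi$ is due to \cite{LW}. The polynomial encoding is standard in the theory of shuffle algebras \cite{Enr}. Comparing two bracketings of a cubic expression is the usual consistency check for deformations of quadratic algebras \cite{BGa}, and evaluating one commutator in two ways is familiar from the Onsager algebra \cite{Dav} and from Yangians \cite{Lev}. What is new, as far as we know, is the derivation of the recursion from Lemma \ref{lem:cubic}, the induction step in Proposition \ref{prop:inv}, and the construction of $T_0$.

Section \ref{sec:root} introduces the root vectors and their encoding. The commutation relations are proved in Section \ref{sec:comm}. Since the wording of Theorem II refers to the PBW basis, we deduce Theorem I from these relations in Section \ref{sec:PBW}. This is the only place where we rely on the literature. Appendix \ref{app:T} contains the construction of $T_0$.

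\section{The root vectors}\label{sec:root}
In this section we define the root vectors and translate their products into Laurent polynomials.

\subsection{The $q$-Onsager algebra and its root vectors}
Let $\K=\Q(q)$ and fix $c\in\K$ with $c(1)=1$. The $\K$-algebra $\cb_c$ has generators $B_0,B_1$ and relations
\begin{align}\label{eq:DG}
 B_i^3B_j-[3]_qB_i^2B_jB_i+[3]_qB_iB_jB_i^2-B_jB_i^3=-qc[2]_q^2\,[B_i,B_j]
\end{align}
for $\{i,j\}=\{0,1\}$. Let $\Phi$ be the automorphism which swaps $B_0$ and $B_1$. Put
\[
 \kappa=-c[2]_q,\qquad b_{-1}=B_0,\qquad b_0=B_1,\qquad \theta_1=q^{-2}b_0b_{-1}-b_{-1}b_0 .
\]
Define $b_r$ for all $r\in\Z$ by the two-sided recursion
\begin{align}\label{eq:br}
 [\theta_1,b_r]=\kappa(b_{r+1}-b_{r-1}),
\end{align}
and for $m\in\N$ set
\begin{align}\label{eq:thetam}
 \theta_m=q^{-2}b_{m-1}b_{-1}-b_{-1}b_{m-1}+(q^{-2}-1)\sum_{j=0}^{m-2}b_jb_{m-2-j}.
\end{align}
The next proposition is proved in Appendix \ref{app:T}. It amounts to the existence of $T_0$, without which the root vectors of \cite{BK} are not defined.

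\begin{prop}\label{prop:tau}
There is an algebra automorphism $\tau$ of $\cb_c$ with $\tau(\theta_1)=\theta_1$ and $\tau(b_r)=b_{r+1}$ for all $r\in\Z$.
\end{prop}

The automorphism $T_0=\tau^{-1}\Phi$ fixes $B_0$, and by \eqref{eq:br} it sends $B_1$ to
\[
 b_{-2}=B_1+\frac{1}{q^2[2]_qc}\big(B_1B_0^2-q[2]_qB_0B_1B_0+q^2B_0^2B_1\big).
\]
So it is the automorphism $T_0$ of \cite{BK}. There the real root vector $B_{r\delta+\alpha_1}$ is defined as $(T_0\Phi)^{-r}(B_1)$, and $B_{m\delta}$ is defined by formula \eqref{eq:thetam}. Hence
\[
 B_{r\delta+\alpha_1}=b_r,\qquad B_{m\delta}=\theta_m\qquad(r\in\Z,\ m\in\N).
\]
It is convenient to add the scalars $\theta_0=\kappa/(q^2-q^{-2})$ and $\theta_{-1}=\theta_{-2}=0$.

\subsection{Encoding by Laurent polynomials}
Define $\K$-linear maps from the Laurent polynomials in one, two and three commuting variables to $\cb_c$ by
\[
 \langle x^i\rangle_1=b_i,\qquad \langle x^iy^j\rangle_2=b_ib_j,\qquad \langle x^iy^jz^k\rangle_3=b_ib_jb_k .
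\]
The symmetric Laurent polynomials in $x,y$ form the ring $\Lambda=\K[t^{\pm1}][s]$, where
\[
 s=x+y,\qquad t=xy .
\]
For $f\in\Lambda$ we write $\deg f$ for the degree in $s$, and $f|_{t=1}\in\K[s]\subset\Lambda$ for the result of substituting $t=1$. Let $h_m=\sum_{i=0}^m x^iy^{m-i}$ and $h_{-1}=0$. Then
\begin{align}\label{eq:h}
 sh_{m-1}=h_m+th_{m-2},\qquad x^m+y^m=h_m-th_{m-2}\qquad(m\in\N).
\end{align}
In particular, $h_m$ and $x^m+y^m$ are monic of degree $m$ in $s$. Now put
\[
 \zeta(x,y)=q^{-2}y^{-1}-x^{-1},\qquad S(f)=\langle\zeta(x,y)f\rangle_2\quad\text{for }f\in\Lambda .
\]
Expanding $\zeta(x,y)h_{m-1}$ and comparing with \eqref{eq:thetam} gives
\begin{align}\label{eq:Sh}
 S(h_{m-1})=\theta_m\qquad(m\in\N).
\end{align}
By \eqref{eq:br} and the Leibniz rule, $[\theta_1,\cdot\,]$ acts inside $\langle\cdot\rangle_2$ as multiplication by $\kappa(x-x^{-1}+y-y^{-1})$. Thus
\begin{align}\label{eq:adS}
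 [\theta_1,S(f)]=\kappa\,S\big((1-t^{-1})sf\big)\qquad(f\in\Lambda).
\end{align}
All cubic relations that we need come from the following identity.

\begin{lem}\label{lem:cubic}
As Laurent polynomials,
\begin{align}\label{eq:cubic}
 \zeta(x,y)\big(x+y-q^2z-q^{-2}xyz^{-1}\big)=\zeta(y,z)\big(y+z-q^{-2}x-q^2yzx^{-1}\big).
\end{align}
\end{lem}
\begin{proof}
Both sides equal $-q^2xyz\,\zeta(x,y)\zeta(x,z)\zeta(y,z)$.
\end{proof}

We will multiply \eqref{eq:cubic} by symmetric Laurent polynomials in $x,y,z$ and apply $\langle\cdot\rangle_3$. The two sides are then evaluated by the rules
\begin{align}\label{eq:read}
 \langle\zeta(x,y)f(x,y)z^k\rangle_3=S(f)\,b_k,\qquad \langle x^k\zeta(y,z)f(y,z)\rangle_3=b_k\,S(f)
\end{align}
for $f\in\Lambda$. None of \eqref{eq:h}--\eqref{eq:read} depends on Proposition \ref{prop:tau}.

\section{Commutation relations}\label{sec:comm}
The proof of Theorem II is organized around the following condition on $n\in\N$:
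\begin{align}
 S(tf)=S(f)\qquad\text{for all $f\in\Lambda$ with $\deg f<n$.}\tag{A${}_n$}
\end{align}
Equivalently, $S(f)=S(f|_{t=1})$ whenever $\deg f<n$. Since $\tau(S(f))=S(tf)$, the condition says that $\tau$ fixes $\theta_1,\dots,\theta_n$. In particular, (A${}_1$) holds by Proposition \ref{prop:tau}.

\subsection{An exchange relation}
Consider the formal power series in $u$ given by
\[
 \Theta=\sum_{m\ge0}\theta_mu^m,\qquad P(x)=(1-q^2xu)(1-q^{-2}x^{-1}u),\qquad \phi(x)=\frac{P(x^{-1})}{P(x)} .
\]
The maps $\langle\cdot\rangle_i$ and $S$ are applied to power series coefficientwise.

\begin{lem}\label{lem:exch}
Assume \textup{(A${}_n$)}. For all $F\in\K[x^{\pm1}]$ and $f\in\Lambda$ one has, modulo $u^{n+1}$,
\begin{align}
 \Theta\,\langle F\rangle_1&\equiv\langle\phi(x)F\rangle_1\,\Theta,\label{eq:exch1}\\
 \Theta\,S(f)&\equiv S\big(\phi(x)\phi(y)f\big)\,\Theta.\label{eq:exch2}
\end{align}
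\end{lem}
\begin{proof}
We claim that for $0\le m\le n$ and $r\in\Z$,
\begin{equation}\label{eq:recursion}
\begin{aligned}
 (\theta_m+\theta_{m-2})b_r&-\theta_{m-1}(q^2b_{r+1}+q^{-2}b_{r-1})\\
 &=b_r(\theta_m+\theta_{m-2})-(q^{-2}b_{r+1}+q^2b_{r-1})\theta_{m-1}.
\end{aligned}
\end{equation}
This is trivial for $m=0$, and for $m=1$ it is \eqref{eq:br}. Let $m\ge2$ and set $g(s)=h_{m-2}|_{t=1}$. Multiply \eqref{eq:cubic} by the symmetric Laurent polynomial
\[
 (xyz)^r\,g(x+y+z-xyz)
\]
and apply $\langle\cdot\rangle_3$. On the left, $\zeta(x,y)$ is multiplied by
\[
 (s-q^2z-q^{-2}tz^{-1})\,(tz)^r\,g\big(s+(1-t)z\big).
\]
This has degree $m-1<n$ in $s$. By \eqref{eq:read} and (A${}_n$) we may therefore put $t=1$ in it, and the left side becomes
\[
 S(sg)\,b_r-S(g)(q^2b_{r+1}+q^{-2}b_{r-1}).
\]
The same argument, with $y+z$, $yz$, $x$ in place of $s$, $t$, $z$, turns the right side into
\[
 b_r\,S(sg)-(q^{-2}b_{r+1}+q^2b_{r-1})S(g).
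\]
By \eqref{eq:h}, \eqref{eq:Sh} and (A${}_n$) we have $S(g)=\theta_{m-1}$, and $S(sg)=\theta_m+\theta_{m-2}$ if $m\ge3$. If $m=2$ then $S(sg)=\theta_2$, and the scalar $\theta_0$ cancels from \eqref{eq:recursion}. This proves the claim.

As $P(x)=1-(q^2x+q^{-2}x^{-1})u+u^2$, the claim says that
\[
 \Theta\,\langle P(x)F\rangle_1\equiv\langle P(x^{-1})F\rangle_1\,\Theta \pmod{u^{n+1}}
\]
for $F=x^r$, and hence for all $F\in\K[x^{\pm1}][[u]]$. Replacing $F$ by $F/P(x)$ gives \eqref{eq:exch1}. Applying \eqref{eq:exch1} to both factors of each product $b_ib_j$ gives \eqref{eq:exch2}.
\end{proof}

\subsection{Invariance and commutativity of the imaginary root vectors}
One has $\log\phi(x)=\sum_{k\ge1}\frac1k(q^{2k}-q^{-2k})(x^k-x^{-k})u^k$, and therefore
\[
 \phi(x)\phi(y)=\exp\Big(\sum_{k\ge1}\frac{q^{2k}-q^{-2k}}{k}\,(1-t^{-k})(x^k+y^k)\,u^k\Big).
\]
The exponent is divisible by $1-t^{-1}$, so we can write
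\begin{align}\label{eq:chi}
 \phi(x)\phi(y)=1+(1-t^{-1})\sum_{l\ge1}\chi_lu^l,\qquad \chi_l\in\Lambda,\quad\deg\chi_l\le l.
\end{align}
Only the linear term of the exponential contributes to $\chi_l|_{t=1}$, and the quotient $(1-t^{-l})/(1-t^{-1})$ takes the value $l$ at $t=1$. Hence
\begin{align}\label{eq:lead}
 \text{the coefficient of $s^l$ in $\chi_l|_{t=1}$ is }q^{2l}-q^{-2l}.
\end{align}

\begin{prop}\label{prop:inv}
Condition \textup{(A${}_n$)} holds for all $n\in\N$.
\end{prop}
\begin{proof}
Assume (A${}_n$). Any $f\in\Lambda$ with $\deg f\le n$ can be written as $f=a(t)sh_{n-1}+f'$ with $\deg f'<n$. Here $a(1)$ is the coefficient of $s^n$ in $f|_{t=1}$. By (A${}_n$) and \eqref{eq:adS},
\begin{align}\label{eq:obstruction}
 \kappa\,S\big((1-t^{-1})f\big)=[\theta_1,S(a(t)h_{n-1})]=a(1)\,[\theta_1,\theta_n].
\end{align}
Thus (A${}_{n+1}$) follows once we know that $[\theta_1,\theta_n]=0$.

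Take $f=1$ in \eqref{eq:exch2} and compare coefficients of $u^n$. By \eqref{eq:chi} this gives
\[
 [\theta_n,\theta_1]=\sum_{l=1}^nS\big((1-t^{-1})\chi_l\big)\,\theta_{n-l}.
\]
The terms with $l<n$ vanish by (A${}_n$). The last term is given by \eqref{eq:obstruction} and \eqref{eq:lead}. Since $\theta_0/\kappa=1/(q^2-q^{-2})$, we obtain
\[
 [\theta_n,\theta_1]=[n]_{q^2}\,[\theta_1,\theta_n].
\]
As $1+[n]_{q^2}\neq0$, the commutator vanishes.
\end{proof}

Consequently \eqref{eq:exch1} and \eqref{eq:exch2} are equalities, and $S$ vanishes on $(1-t^{-1})\Lambda$.

\begin{cor}\label{cor:commute}
For all $m,n\in\N$ one has $[\theta_m,\theta_n]=0$.
\end{cor}
\begin{proof}
By \eqref{eq:exch2} and \eqref{eq:chi} we have $\Theta\,S(f)=S(f)\,\Theta$. Take $f=h_{n-1}$.
\end{proof}

\subsection{The remaining commutators}
We now read off the formulas of \cite[Propositions 5.8 and 5.5]{BK}.

\begin{prop}\label{prop:im}
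For $l\in\N$ and $r\in\Z$ put
\[
 D_{r,l}=q^{-2(l-1)}b_{r-l}-q^{2(l-1)}b_{r+l}+(q^2-q^{-2})\sum_{j=1}^{l-1}q^{2(2j-l)}b_{r+2j-l}.
\]
Then for all $m\in\N$ and $r\in\Z$,
\begin{align}\label{eq:im}
 [\theta_m,b_r]=c[2]_q\,D_{r,m}-(q^2-q^{-2})\sum_{l=1}^{m-1}D_{r,l}\,\theta_{m-l}.
\end{align}
\end{prop}
\begin{proof}
We have $\phi(x)=1-(q^2-q^{-2})(x^{-1}-x)u/P(x)$. The coefficient of $u^l$ in $(x^{-1}-x)u/P(x)$ is
\[
 \psi_l=(x^{-1}-x)\sum_{j=0}^{l-1}(q^2x)^{2j-l+1},
\]
and $\langle\psi_lx^r\rangle_1=D_{r,l}$. Compare coefficients of $u^m$ in \eqref{eq:exch1} for $F=x^r$, and use $-(q^2-q^{-2})\theta_0=c[2]_q$.
\end{proof}

\begin{prop}\label{prop:re}
For all $m\in\N$ and $r\in\Z$ the element $C^{\real}_{r,m}=[b_r,b_{r+m}]_{q^{-2}}+\theta_m$ is given by
\begin{equation}\label{eq:re}
\begin{aligned}
 C^{\real}_{r,m}={}&(1-q^{-2})\sum_{1\le j<m/2}q^{-2(j-1)}\big(\theta_{m-2j}-(1+q^{-2})b_{r+m-j}b_{r+j}\big)\\
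 &-(1-q^{-2})\,q^{2-m}\,b_{r+m/2}^2,
\end{aligned}
\end{equation}
where the second line is omitted if $m$ is odd.
\end{prop}
\begin{proof}
By Proposition \ref{prop:inv} we have $\theta_m=S(t^{r+1}h_{m-1})$. For $m=1$ and $m=2$ this reads $C^{\real}_{r,1}=0$ and $C^{\real}_{r,2}=(q^{-2}-1)b_{r+1}^2$. For $m\ge3$ we use \eqref{eq:h} to get
\begin{align*}
 \theta_m-\theta_{m-2}&=S\big(t^{r+1}(x^{m-1}+y^{m-1})\big)\\
 &=-[b_r,b_{r+m}]_{q^{-2}}+q^{-2}[b_{r+1},b_{r+m-1}]_{q^{-2}}+(q^{-4}-1)b_{r+m-1}b_{r+1}.
\end{align*}
In other words,
\[
 C^{\real}_{r,m}=q^{-2}C^{\real}_{r+1,m-2}+(1-q^{-2})\big(\theta_{m-2}-(1+q^{-2})b_{r+m-1}b_{r+1}\big),
\]
and \eqref{eq:re} follows by iteration.
\end{proof}

\begin{proof}[Proof of Theorem II]
Relations \eqref{eq:II1}, \eqref{eq:II2} and \eqref{eq:II3} are Corollary \ref{cor:commute}, Proposition \ref{prop:re} and Proposition \ref{prop:im}, respectively. The monomials occurring in $C^{\real}_{r,m}$ and $C^{\ima}_{r,m}$ are of the form $\theta_k$, $b_i$, $b_i\theta_k$, or $b_ib_j$ with $i\ge j$. All of them are ordered with respect to \eqref{eq:order}. Their coefficients lie in $(1-q^{-2})\Z[q,q^{-1}]$ or in $(1-q^{-2})\Z[q,q^{-1}]c$.
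\end{proof}

\begin{rem}
One has $(q^2-q^{-2})(1+[n]_{q^2})=(q^{n+1}-q^{-n-1})(q^{n-1}+q^{1-n})$. Hence the proofs of Proposition \ref{prop:tau} and of the relations in this section remain valid over any field of characteristic zero, for nonzero $c$ and $q$ such that $q$ is not a root of unity.
\end{rem}

\section{The PBW theorem}\label{sec:PBW}
It remains to see that the ordered monomials are a basis. Spanning follows from Section \ref{sec:comm} by a straightening argument of the kind used in \cite[Section 4]{Zhu}. Linear independence can be checked at $q=1$, using two standard facts. Let $\A\subset\K$ be the ring of rational functions without a pole at $q=1$, and let $E_i,F_i,K_i^{\pm1}$ for $i=0,1$ be the usual generators of $U_q(\slzh)$.
\begin{enumerate}
\item The assignment $B_i\mapsto F_i-cE_iK_i^{-1}$ defines an algebra homomorphism $\cb_c\to U_q(\slzh)$, see \cite[Example 7.6]{Kolb}.
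\item The $\A$-subalgebra generated by the $E_i,F_i,K_i^{\pm1}$ has a ring homomorphism to $U(\slzh)$ which evaluates $\A$ at $q=1$, sends $K_i$ to $1$, and sends $E_i,F_i$ to the Chevalley generators $e_i,f_i$, see \cite[Section 3.4]{HK}.
\end{enumerate}

\begin{proof}[Proof of Theorem I]
Give $b_r$ the weight $(1,0,r^2)$ and $\theta_m$ the weight $(0,m,0)$. The weight of a word in the root vectors is the sum of the weights of its letters. Weights are compared lexicographically, which is a well-ordering compatible with addition. By Corollary \ref{cor:commute}, \eqref{eq:im} and \eqref{eq:re}, swapping two adjacent letters multiplies a word by a power of $q$, modulo words of smaller weight. By induction on the weight, the ordered monomials span $\cb_c$ for every total ordering.

Since $\kappa$ is a unit of $\A$, all root vectors lie in the $\A$-subalgebra generated by $B_0$ and $B_1$. Let $\mathsf e,\mathsf f,\mathsf h$ be the standard basis of $\mathfrak{sl}_2$. By (1) and (2), this subalgebra maps to the enveloping algebra of the loop algebra $\mathfrak{sl}_2[\lambda^{\pm1}]$, with $q\mapsto1$, $B_0\mapsto\lambda^{-1}\mathsf e-\lambda\mathsf f$ and $B_1\mapsto\mathsf f-\mathsf e$. Formulas \eqref{eq:br} and \eqref{eq:thetam} show that
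\[
 b_r\mapsto(-1)^r(\lambda^{-r}\mathsf f-\lambda^r\mathsf e),\qquad \theta_m\mapsto(-1)^{m-1}(\lambda^m-\lambda^{-m})\mathsf h .
\]
These elements of the loop algebra are linearly independent. By the classical PBW theorem, so are the ordered monomials in them. A nontrivial linear relation between ordered monomials in $\cb_c$ could be rescaled to have coefficients in $\A$ which do not all vanish at $q=1$. Its image would contradict this independence.
\end{proof}

\appendix
\section{Proof of Proposition \ref{prop:tau}}\label{app:T}
The argument is the case $n=2$ of Section \ref{sec:comm}, carried out for a few values of the indices only. Put
\[
 w_j=S(t^j)=q^{-2}b_jb_{j-1}-b_{j-1}b_j,
\]
so that $w_0=\theta_1$. The definitions of $\theta_1$, $b_r$ and $w_j$ make sense for any pair $(b_{-1},b_0)$ of elements of a $\K$-algebra.

\begin{lem}\label{lem:DG}
A pair $(b_{-1},b_0)$ satisfies the relations \eqref{eq:DG} if and only if $w_{-1}=w_0=w_1$.
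\end{lem}
\begin{proof}
Let $L$ and $R$ denote left and right multiplication by $b_0$. Then
\[
 w_0=(q^{-2}L-R)b_{-1},\qquad b_1=b_{-1}+\kappa^{-1}(R-L)w_0,\qquad w_1=(q^{-2}R-L)b_1 .
\]
Hence
\[
 q^2\kappa\,(w_1-w_0)=\Big((L-R)(L-q^2R)(L-q^{-2}R)+qc[2]_q^2(L-R)\Big)b_{-1}.
\]
This vanishes exactly when \eqref{eq:DG} holds for $i=1$. If $L$ and $R$ instead denote right and left multiplication by $b_{-1}$, in this order, then the same formulas hold with $b_0,b_{-2},w_{-1}$ in place of $b_{-1},b_1,w_1$. This gives the case $i=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tau}]
By Lemma \ref{lem:DG} we have $w_j=\theta_1$ for $|j|\le1$. Applying $[\theta_1,\cdot\,]$ and \eqref{eq:adS} gives $S(st^j)=S(st^{j-1})$ for these $j$. Hence $S(st^j)=\theta_2$ for $-2\le j\le1$. For $r\in\{-1,0\}$, multiply \eqref{eq:cubic} by $(xyz)^r$ and use \eqref{eq:read}. The result is
\[
 [\theta_2,b_r]=\theta_1(q^2b_{r+1}+q^{-2}b_{r-1})-(q^{-2}b_{r+1}+q^2b_{r-1})\theta_1 .
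\]
By \eqref{eq:br}, twice the right side is $(q^2+q^{-2})[\theta_1,b_{r+1}+b_{r-1}]+\theta_0^{-1}[\theta_1^2,b_r]$. With $H=2\theta_2-\theta_0^{-1}\theta_1^2$ and $\kappa'=(q^2+q^{-2})\kappa$ we therefore have
\begin{align}\label{eq:H}
 [H,b_r]=\kappa'(b_{r+2}-b_{r-2})
\end{align}
for $r\in\{-1,0\}$.

Now let $|j|\le1$ and suppose that \eqref{eq:H} holds for $r=j-1$ and $r=j$. The Leibniz rule, the identity
\[
 x^2-x^{-2}+y^2-y^{-2}=(1-t^{-1})s\cdot s(1+t^{-1})-2(t-t^{-1})
\]
and \eqref{eq:adS} give
\[
 [H,w_j]=(q^2+q^{-2})\big[\theta_1,S(st^j+st^{j-1})\big]-2\kappa'(w_{j+1}-w_{j-1}).
\]
Here $[H,w_j]=2[\theta_2,\theta_1]$ and $S(st^j+st^{j-1})=2\theta_2$, so that
\begin{align}\label{eq:w}
 [3]_q\,[\theta_1,\theta_2]=\kappa'(w_{j+1}-w_{j-1}).
\end{align}
The supposition is satisfied for $j=0$, and then \eqref{eq:w} gives $[\theta_1,\theta_2]=0$. Hence $H$ commutes with $\theta_1$. If \eqref{eq:H} holds for two consecutive values of $r$, then applying $[\theta_1,\cdot\,]$ and \eqref{eq:br} extends it to the neighboring values. So \eqref{eq:H} holds for all $r\in\Z$. We may now take $j=\pm1$ in \eqref{eq:w}, and conclude that $w_j=\theta_1$ for all $|j|\le2$.

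Since $w_1=\theta_1$, the sequences attached to the pair $(b_0,b_1)$ are $(b_{r+1})_{r\in\Z}$ and $(w_{j+1})_{j\in\Z}$. As $w_0=w_1=w_2$, this pair satisfies \eqref{eq:DG} by Lemma \ref{lem:DG}. Hence there is an endomorphism $\tau$ of $\cb_c$ with $\tau(\theta_1)=\theta_1$ and $\tau(b_r)=b_{r+1}$ for all $r$. In the same way, the pair $(b_{-2},b_{-1})$ gives an endomorphism with $b_r\mapsto b_{r-1}$, which is inverse to $\tau$.
\end{proof}

\end{document}
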